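\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Provable Discovery of Conservation Laws from Noisy Trajectories via Kernel Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
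Chen, Kevrekidis, Zhang and Zhu~\cite{chen} proposed to learn a complete set of independent, Poisson-commuting conservation laws from trajectories by neural deflation. Their evidence is numerical, relies on finely sampled clean data, and misses one law of the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice. We give an estimator for this task and prove it correct. It uses two noisy snapshots per trajectory, no time derivatives, and one eigendecomposition. Its output converges on the whole phase space to a complete independent set of the laws in a search space that may be infinite-dimensional, even if the initial conditions fill only a small ball. For every sufficiently small rank threshold, the numbers of independent and of commuting laws are exact with probability tending to one. We determine these numbers for the harmonic oscillators and the sine-Gordon, Calogero-Moser, Toda and FPUT systems. In particular, we prove that the periodic cubic FPUT lattice with $N\ge5$ sites has no entire conservation law independent of energy and momentum, so that the method finds exactly two.
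\end{abstract}

\section{Introduction}

Conservation laws confine the motion of a dynamical system, and for a Hamiltonian system their number decides integrability. When the equations are unknown, both the laws and their number must be inferred from observations. A method for doing so should miss no law and should report none that does not exist.

Neural deflation~\cite{zhu} approaches this problem by training one network per law. Chen et al.~\cite{chen} extended it to trajectory data by first fitting a Hamiltonian to finite differences. They report two failures. For the FPUT lattice the method finds one law, although energy and momentum are both conserved. For the Calogero-Moser system the finite differences do not resolve the collisions, and the fitted Hamiltonian is essentially that of free particles. More recently, Adriazola et al.~\cite{adriazola} showed that the learned count depends on the sampled region, since every system has many local invariants.

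In this paper we deflate a reproducing kernel instead, by removing from it the directions that the data show not to be conserved. We obtain the following results.
\begin{itemize}
\item \textbf{Recovery} (Theorem~\ref{thm:main}). At any fixed, known level of Gaussian measurement noise, the deflated kernel converges to the kernel of the space of all global conservation laws in the search space. This yields a complete independent set and its commuting count. The time step need not be small, and no spectral gap is assumed. Two finite-sample bounds accompany the limit.
\item \textbf{A limit on all methods} (Proposition~\ref{prop:impossible}). Our count uses a threshold that must lie below a system-dependent constant. Some such condition is unavoidable: no estimator gives the number of independent laws consistently for all systems. In finite-dimensional search spaces we remove the condition.
\item \textbf{Exact counts} (Table~\ref{tab:counts}). We determine the limiting output on every system considered in~\cite{chen}. For the FPUT lattice this requires a non-integrability theorem valid for all $N\ge5$ (Theorem~\ref{thm:fput}).
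\end{itemize}
All results are theoretical, and we report no experiments.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:background} defines the quantities to be estimated. Section~\ref{sec:method} presents and analyzes the method. Section~\ref{sec:systems} treats the benchmark systems, and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Works}
\label{sec:related}

Existing methods differ in whether they require the vector field. Among those that do, \cite{liu} counts learned laws by the rank of their Jacobian, an idea we also use, and \cite{zhu,adriazola} enforce independence by deflation. The consistency theorem of~\cite{zhu,adriazola} characterizes the exact zeros of a population loss, given the exact vector field and exact earlier laws. It does not address convergence of an estimator. The method of~\cite{adriazola} separates local from global laws numerically, by sampling larger and larger domains.

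Among methods that use only trajectories, the closest to ours find laws as null vectors of a data matrix built from a fixed finite library~\cite{kaiser,oellerich,ray}. Kernels were introduced for this problem by Mebratie et al.~\cite{mebratie}, who also treat the FPUT and sine-Gordon lattices and note that linear laws are easy to compute separately. Their iteration for several laws requires new trajectories on a level set of the laws already found. Kernel methods have also been used for approximate invariants of symplectic maps~\cite{ruth} and, with convergence proofs, for Koopman spectra~\cite{das,boulle}. We know of no earlier proof that a complete set of laws and its size can be recovered from an infinite-dimensional class at a fixed noise level.

Several of our tools are borrowed. Estimating a projection by filtering an empirical kernel covariance follows De Vito, Rosasco and Toigo~\cite{devito}. Gaussian debiasing of moment matrices is classical, and is used in~\cite{gonzalez} to estimate algebraic sets of fixed degree. The commuting count comes from noncommutative integrability~\cite{mf}, and Proposition~\ref{prop:impossible} adapts Cover's problem of testing whether a mean is rational~\cite{cover}.

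The FPUT proof builds on Ziglin's monodromy method~\cite{ziglin} and its form for homogeneous potentials~\cite{yoshida}. These were applied to quartic lattices without cubic terms by Umeno~\cite{umeno} and to a broad class of polynomial lattices by Yoshimura~\cite{yoshimura}; both also address the absence of any additional integral. For $N=3$ the cubic ring reduces to the classical H\'enon-Heiles system. We are not aware of a corresponding result for the cubic ring with general $N$. The solution we use exists only in the infinite-energy limit, so we prove a version of Ziglin's obstruction that survives perturbation (Lemma~\ref{lem:stable}).

\section{Background and Motivation}
\label{sec:background}

\subsection{Hamiltonian Systems and Conservation Laws}

Let $D\subset\R^{2d}$ be open and connected, let $H$ be real-analytic on $D$, and let $\varphi_t$ be the flow of
\[
\dot x=f(x)=J\nabla H(x),\qquad x=(q,p),\qquad J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix}.
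\]
Write $\{F,G\}=\nabla F^TJ\nabla G$. A \emph{conservation law} is a function with $\{F,H\}=0$ on all of $D$. Laws are \emph{independent} if their gradients are linearly independent almost everywhere, and they \emph{commute} if their brackets vanish.

A \emph{search space} is a separable real Hilbert space $\cF$ of functions on $D$ with a reproducing kernel $K$, such that $x\mapsto K_x=K(\cdot,x)\in\cF$ is real-analytic. Then $\partial^\alpha F(x)=\langle F,\partial_x^\alpha K_x\rangle$. Hence members of $\cF$ are analytic, and convergence in $\cF$ implies locally uniform convergence of all derivatives. Our default is the \emph{Fock space},
\[
K(x,y)=\exp(x\cdot y/\ell^2),\qquad\text{with orthonormal basis }(x/\ell)^\alpha/\sqrt{\alpha!}.
\]
Its members are entire, that is, holomorphic on $\C^{2d}$. It contains all polynomials and their products with exponentials, sines and cosines of linear forms.

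The conservation laws in $\cF$ form a closed subspace $\cC$, with orthogonal projection $\Pi$. Let $\nabla_x:\cF\to\R^{2d}$ be the map $F\mapsto\nabla F(x)$, and put
\[
M(x)=\nabla_x\Pi\nabla_x^*,\qquad r=\max_x\rank M(x),\qquad 2s=\max_x\rank M(x)JM(x),\qquad d_0=r-s.
\]
By analyticity, both maxima are attained on an open set of full measure, whose points we call \emph{generic}. The range of $M(x)$ is $W(x)=\{\nabla F(x):F\in\cC\}$. Thus $r$ is the largest number of independent laws in $\cF$, and we call any $r$ independent members of $\cC$ a \emph{complete set}. The number $d_0$ is the commuting count sought in~\cite{chen}, in the following sense.

\begin{proposition}\label{prop:count}
An independent commuting family in $\cC$ has at most $d_0\le d$ members. If $s=0$, all members of $\cC$ commute. If every analytic conservation law has its gradient in $W(x)$ at generic points, then the bound $d_0$ holds for all analytic laws, and it is attained near each generic point by functions of members of $\cC$.
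\end{proposition}

\begin{proof}
At a generic point, the form $u^TJv$ has rank $2s$ on the $r$-dimensional space $W(x)$. Its maximal isotropic subspaces therefore have dimension $(r-2s)+s=d_0$. This gives every assertion except attainment. Choose $F_1,\dots,F_r\in\cC$ whose gradients span $W(x)$. By the Jacobi identity each $\{F_i,F_j\}$ is a conservation law, so near $x$ it is a function of $F_1,\dots,F_r$. These functions define a Poisson structure of constant rank $2s$ on an open subset of $\R^r$. In Darboux coordinates, its $r-2s$ Casimirs and $s$ momenta form the required family.
\end{proof}

\subsection{Neural Deflation Method}

Neural deflation trains the $k$-th network to commute with $H$ and with its predecessors, divides this loss by a measure of independence, and stops when the loss jumps. The loss sees only the sampled region. Near a point with $f\ne0$, however, $H$ is one of the momenta of a canonical coordinate system. On a small ball, those momenta give $d$ successive exact zeros of the loss, whether or not the system is integrable. This is the Hamiltonian form of the flow-box effect studied in~\cite{adriazola}. A member of $\cF$ that is conserved on a ball is conserved on $D$, and the norm of $\cF$ will let us keep this property when passing to the limit.

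\section{Method}
\label{sec:method}

We observe $n$ independent copies of
\[
\tilde X=X+\sigma\xi,\qquad \tilde Y=Y+\sigma\xi',\qquad Y=\varphi_T(X).
\]
Here $X,T,\xi,\xi'$ are independent, $\xi$ and $\xi'$ are standard Gaussian vectors, and $\sigma\ge0$ is known. The lag $T\in[0,T_{\max}]$ need not be recorded. The clean states $X,Y$ lie in a known compact set $\Omega\subset D$. The support of $X$ contains an open ball $U$, and solutions starting in $U$ exist up to time $T_{\max}$. Define
\[
A=\E\big[(K_Y-K_X)\otimes(K_Y-K_X)\big],\qquad\text{so that}\qquad\langle F,AF\rangle=\E|F(Y)-F(X)|^2.
\]
Two questions arise.
\begin{itemize}
\item Does $A$ determine $\cC$, and can $A$ be estimated despite the noise?
\item Can $\cC$ be recovered from an approximation of $A$, although the positive eigenvalues of $A$ may accumulate at zero?
\end{itemize}

\subsection{The Increment Operator}

\begin{lemma}\label{lem:alias}
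We have $\ker A=\cC$ in each of the following cases.
\begin{itemize}
\item[(a)] The support of $T$ is infinite.
\item[(b)] $T=\Delta t>0$ is constant, $U$ contains an equilibrium $x_0$, and no nonzero sum of eigenvalues of $Df(x_0)$, with repetitions allowed, lies in $(2\pi\ii/\Delta t)\Z$. This excludes only countably many $\Delta t$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\cC\subset\ker A$. Let $F\in\ker A$. By continuity, $F(\varphi_tx)=F(x)$ for all $x\in U$ and all $t$ in the support of $T$. In case (a), analyticity in $t$ gives $\{F,H\}=0$ on $U$, and hence on $D$. In case (b), let $\cL=f\cdot\nabla$ act on Taylor jets of a fixed order at $x_0$. Its eigenvalues are sums of eigenvalues of $Df(x_0)$, and composition with $\varphi_t$ acts as $e^{t\cL}$. The entire function $(e^{z\Delta t}-1)/z$ does not vanish on the spectrum of $\cL$, so $\ker(e^{\Delta t\cL}-1)=\ker\cL$. Thus every jet of $\{F,H\}$ at $x_0$ vanishes.
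\end{proof}

Define Hermite polynomials by $\exp(u\cdot x-\sigma^2|u|^2/2)=\sum_\alpha\hh_\alpha(x)u^\alpha/\alpha!$. They satisfy $\E\,\hh_\alpha(x+\sigma\xi)=x^\alpha$. For the Fock space choose
\[
\ell^2\ge\max\Big(4\max_{x\in\Omega}|x|^2,\ 8d\sigma^2\Big),
\]
and change units so that $\ell=1$. In the monomial basis, let $\hat A$ have entries
\begin{equation}\label{eq:Ahat}
\hat A_{\alpha\beta}=\frac1n\sum_{i=1}^n
\frac{\hh_{\alpha+\beta}(\tilde X_i)+\hh_{\alpha+\beta}(\tilde Y_i)-\hh_\alpha(\tilde X_i)\hh_\beta(\tilde Y_i)-\hh_\alpha(\tilde Y_i)\hh_\beta(\tilde X_i)}{\sqrt{\alpha!\,\beta!}}
\end{equation}
for $|\alpha|,|\beta|\le m$, and zero entries otherwise.

\begin{proposition}\label{prop:estimate}
(a) In the Fock space, with probability at least $1-\delta$,
\[
\|\hat A-A\|\le\frac{8}{\sqrt{n\delta}}+\frac{6}{2^m\sqrt{(m+1)!}}.
\]
(b) For every search space there are symmetric finite-rank estimators $\hat A$ and positive numbers $\varepsilon_n\to0$, both constructed using only $\cF,\Omega,\sigma$, such that $\mathbb P(\|\hat A-A\|\le\varepsilon_n)\to1$.
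\end{proposition}

The statistical error in (a) depends on neither the dimension nor the degree $m$. A degree $m=O(\log n/\log\log n)$ gives $\varepsilon_n=O(n^{-1/2}\log n)$.

\begin{proof}
(a) In one variable, $\hh_a(x+\sigma\xi)=\sum_b\binom ab x^{a-b}\sigma^b\mathrm{He}_b(\xi)$, where the standard Hermite polynomials $\mathrm{He}_b(\xi)$ are orthogonal with second moments $b!$. Putting $c=a-b$, we obtain
\[
\sum_a\frac{t^a}{a!}\E\,\hh_a(x+\sigma\xi)^2=\sum_c\frac{(tx^2)^c}{c!}\sum_b\binom{b+c}{b}(t\sigma^2)^b.
\]
The inner sum is $(1-t\sigma^2)^{-c-1}$. Taking the product over coordinates gives
\[
\Xi_t(x):=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}\E\,\hh_\alpha(x+\sigma\xi)^2=(1-t\sigma^2)^{-2d}\exp\frac{t|x|^2}{1-t\sigma^2}.
\]
Since $\sigma^2\le1/(8d)$ and $|x|^2\le1/4$ on $\Omega$, we have $\Xi_1^2\le\Xi_2\le2e^{2/3}<4$ there. Also $\sum_{\alpha+\beta=\gamma}1/(\alpha!\beta!)=2^{|\gamma|}/\gamma!$. Given $X,Y$, the four matrices in one summand of~\eqref{eq:Ahat} therefore have mean squared Frobenius norms at most $\Xi_2(X)$, $\Xi_2(Y)$ and, twice, $\Xi_1(X)\Xi_1(Y)$. Each bound is below $4$, so $\E\|\hat A-\E\hat A\|^2\le64/n$. Markov's inequality gives the first term.

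Next, $\E\hat A=P_mAP_m$, where $P_m$ projects onto degrees at most $m$, and
\begin{equation}\label{eq:bias}
\|A-P_mAP_m\|\le8\,\sup_{\Omega}\|K_x\|\,\sup_\Omega\|(1-P_m)K_x\|.
\end{equation}
The suprema are at most $e^{1/8}$ and $e^{1/8}2^{-m-1}/\sqrt{(m+1)!}$. This gives the second term.

(b) Let $P_m$ project onto the first $m$ members of an orthonormal basis. The right side of~\eqref{eq:bias} tends to zero because $\{K_x:x\in\Omega\}$ is compact. Approximate these $m$ basis functions uniformly on $\Omega$ by polynomials. The entries of $P_mAP_m$ are then approximated by expectations of polynomials in $(X,Y)$. Estimate those without bias by replacing $X^\alpha Y^\beta$ with $\hh_\alpha(\tilde X)\hh_\beta(\tilde Y)$ and averaging. This gives estimators with bias at most $\beta_m\to0$ and mean squared fluctuation at most $v_m/n$, where $\beta_m$ and $v_m$ depend only on $\cF,\Omega,\sigma$. Let $m\to\infty$ so slowly that $v_m/n\to0$, and take $\varepsilon_n=\beta_m+(v_m/n)^{1/4}$.
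\end{proof}

\subsection{Kernel Deflation}

Let $\hat\Pi$ be the spectral projection of $\hat A$ for the interval $[-\lambda,\lambda]$. Algorithm~\ref{alg} computes its kernel, $\hat K(\cdot,y)=\hat\Pi K_y$, and reads off the laws and their number.

\begin{algorithm}[h]
\KwIn{Noisy pairs $(\tilde X_i,\tilde Y_i)$; thresholds $\lambda,\tau>0$; points $x_*,z_1,\dots,z_{2d}\in D$ drawn from a density.}
\KwOut{Laws $\hat I_1,\dots,\hat I_{\hat r}$ and a commuting count $\hat d_0$.}
Form $\hat A$, and compute its nonzero eigenvalues $a_j$ and orthonormal eigenfunctions $v_j$\;
$\hat K(x,y)\leftarrow K(x,y)-\sum_{|a_j|>\lambda}v_j(x)v_j(y)$\;
$\hat M\leftarrow\big(\partial_{x_i}\partial_{y_j}\hat K(x_*,x_*)\big)_{i,j}$\;
$\hat r\leftarrow$ number of singular values of $\hat M$ above $\tau$\;
$2\hat s\leftarrow$ number of singular values of $\hat MJ\hat M$ above $\tau$\;
$\hat d_0\leftarrow\hat r-\hat s$ and $\hat I_k\leftarrow\hat K(\cdot,z_k)$\;
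\caption{Kernel deflation}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
Suppose that $\ker A=\cC$, as in Lemma~\ref{lem:alias}. Whenever $\|\hat A-A\|\le\varepsilon$:
\begin{itemize}
\item[(i)] every $F\in\cC$ satisfies $\|\hat\Pi F-F\|\le(\varepsilon/\lambda)\|F\|$;
\item[(ii)] every $F$ in the range of $\hat\Pi$ satisfies $\E|F(Y)-F(X)|^2\le(\lambda+\varepsilon)\|F\|^2$ for a fresh clean pair $(X,Y)$.
\end{itemize}
Now take $\lambda=\sqrt{\varepsilon_n}$ with $\varepsilon_n$ from Proposition~\ref{prop:estimate}. For almost every choice of $x_*,z_1,\dots,z_{2d}$, as $n\to\infty$:
\begin{itemize}
\item[(iii)] $\hat I_1,\dots,\hat I_r$ converge in $\cF$, in probability, to a complete set of conservation laws, which commute if $s=0$;
\item[(iv)] there is $\tau_0>0$ such that $\mathbb P(\hat r=r,\ \hat d_0=d_0)\to1$ for every $\tau\in(0,\tau_0)$;
\item[(v)] if $\dim\cF<\infty$, the same holds for the system-independent choice $\tau=\varepsilon_n^{1/4}$.
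\end{itemize}
\end{theorem}

\begin{proof}
If $AF=0$, then $\lambda\|(1-\hat\Pi)F\|\le\|\hat AF\|\le\varepsilon\|F\|$, which is (i). Since $\|\hat\Pi\hat A\|\le\lambda$, we have $\|\hat\Pi A\|\le\lambda+\varepsilon$, which gives (ii).

The range of $A$ is dense in $\cC^\perp$. Given $G\in\cF$ and $\eta>0$, write $G=\Pi G+Au+R$ with $\|R\|\le\eta$. The two estimates above yield
\[
\|\hat\Pi G-\Pi G\|\le(\varepsilon/\lambda)\|G\|+(\lambda+\varepsilon)\|u\|+\eta.
\]
Hence $\hat\Pi G\to\Pi G$ in probability. In particular $\hat I_k\to I_k:=\Pi K_{z_k}\in\cC$ and $\hat M\to M(x_*)$.

The functions $K_z$ span a dense subspace of $\cF$, so the vectors $\nabla(\Pi K_z)(x)$, $z\in D$, span $W(x)$. The Gram determinant of $\nabla I_1(x),\dots,\nabla I_r(x)$ is therefore an analytic function of $(x,z_1,\dots,z_r)$ that is not identically zero. It is nonzero almost everywhere, which with Proposition~\ref{prop:count} proves (iii).

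For (iv), take $x_*$ generic, and let $\tau_0$ be the least of the positive singular values of $M(x_*)$ and $M(x_*)JM(x_*)$. The claim follows from continuity of singular values. For (v), let $\gamma$ be the least positive eigenvalue of $A$. Then $\|\hat\Pi-\Pi\|\le\varepsilon_n/\lambda+(\lambda+\varepsilon_n)/\gamma=o(\tau)$ with probability tending to one, while $\tau\to0$.
\end{proof}

Thus exactly $r$ eigenvalues of $\hat M$ have positive limits and the others tend to zero. This is a rigorous counterpart of the jump in the loss used in~\cite{chen}. Part (v) cannot be extended to the Fock space by any method.

\begin{proposition}\label{prop:impossible}
Let $H_\omega=\frac12(q_1^2+p_1^2)+\frac\omega2(q_2^2+p_2^2)$ with $\omega\in[1,2]$. Let $X$ be uniform on the unit ball, $T$ uniform on $[0,1]$, and $\sigma>0$. No sequence of estimators satisfies $\mathbb P_\omega(\hat r=r)\to1$ for all $\omega$, where $r$ refers to the Fock space.
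\end{proposition}

\begin{proof}
The flow acts diagonally on monomials in $\zeta_j=q_j+\ii p_j$ and $\bar\zeta_j$. For irrational $\omega$, a conserved power series involves only $|\zeta_1|^2$ and $|\zeta_2|^2$, so $r=2$. For $\omega=a/b$, the law $\operatorname{Re}(\zeta_1^a\bar\zeta_2^{\,b})$ gives $r=3$. Because $\sigma>0$, the distribution of the data is continuous in $\omega$ in total variation. A consistent estimator would make the continuous functions $\omega\mapsto\mathbb P_\omega(\hat r=3)$ converge pointwise to the indicator of the rationals. By Baire's theorem such a limit has a point of continuity, a contradiction.
\end{proof}

\section{Benchmark Systems}
\label{sec:systems}

We now compute $r$ and $d_0$, and hence the limiting output of Algorithm~\ref{alg}, for the systems of~\cite{chen}. In this section $n$ indexes particles. Apart from the oscillators, $H=\frac12|p|^2+V(q)$ with $d=N\ge3$ and indices taken modulo $N$.
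\begin{itemize}
\item \textbf{Discrete sine-Gordon:} $V=\sum_n[\frac C2(q_{n+1}-q_n)^2+1-\cos q_n]$ with $C\ne0$.
\item \textbf{Calogero-Moser:} $V=\sum_{l<n}(q_n-q_l)^{-2}$ on $D=\{q_1<\dots<q_N\}$.
\item \textbf{Toda:} $V=\sum_n(e^{q_n-q_{n-1}}-1)$.
\item \textbf{FPUT:} $V=\sum_n[\frac12(q_{n+1}-q_n)^2-\frac16(q_{n+1}-q_n)^3]$.
\end{itemize}
We write $P=\sum p_n$, $Q=\sum q_n$ and $(Lw)_n=2w_n-w_{n-1}-w_{n+1}$. Products of vectors are componentwise.

\subsection{Search Spaces}

For the oscillators and the Toda and FPUT lattices we use the Fock space, with no information about the potential. For Calogero-Moser, whose energy is singular, we use the kernel $\exp(\Theta(x)\cdot\Theta(y))$ with $\Theta(x)=\big(p,((q_n-q_l)^{-1})_{l<n}\big)$. For sine-Gordon we use the polynomials in $q_n,p_n,\cos q_n,\sin q_n$ up to any fixed degree $m\ge2$, with any inner product.

\begin{table}[h]
\centering
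\begin{tabular}{lllll}\toprule
System & Search space & $r$ & $d_0$ & Count in \cite{chen} ($N=6$)\\\midrule
1D oscillator & Fock & 1 & 1 & not reported\\
2D oscillator & Fock & 2 or 3 & 2 & 2\\
Sine-Gordon & any degree $m\ge2$ & 1 & 1 & 1\\
Calogero-Moser & Fock in $\Theta$ & $N$ & $N$ & 6, for a nearly free surrogate\\
Toda & Fock & $N$ & $N$ & 6\\
FPUT, $N\ne4$ & Fock & 2 & 2 & 1\\\bottomrule
\end{tabular}
\caption{Proved limiting counts. In the last four rows $s=0$, so the limiting laws commute.}
\label{tab:counts}
\end{table}

\subsection{Results}

\subsubsection{Harmonic Oscillators}

The mode energies are commuting polynomials, so $d_0=d$ by Proposition~\ref{prop:count}. Always $r\le2d-1$, so $r=1$ in one dimension. In two dimensions, the proof of Proposition~\ref{prop:impossible} gives $r=3$ for a rational frequency ratio and $r=2$ otherwise.

\subsubsection{Discrete Sine-Gordon System}

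\begin{proposition}\label{prop:sg}
Every conservation law that is polynomial in $q_n,p_n,\cos q_n,\sin q_n$ is a polynomial in $H$.
\end{proposition}

\begin{proof}
We follow Poincar\'e's perturbative scheme, with a grading in place of a small parameter. With $u=\ii q$ and $v=\ii p$, the equations become $\dot u=v$, $\dot v=-\sinh u-CLu$. Give $u_n,v_n,e^{u_n}$ the weights $0,1,2$. On $\C[u,v,e^{\pm u}]$ the time derivative is $\cD_1+\cD_{-1}+\cD_{-3}$, where $\cD_j$ changes weight by $j$ and
\[
\cD_1=\sum_n\big(v_n\partial_{u_n}-\tfrac12e^{u_n}\partial_{v_n}\big),\qquad\cD_{-1}=-C\sum_n(Lu)_n\partial_{v_n}.
\]
If a nonzero law has components $F_j$ and top weight $w$, then
\[
\cD_1F_w=0,\qquad\cD_1F_{w-2}=-\cD_{-1}F_w.
\]
The trajectories of $\cD_1$ with real $u,v$ are
\[
e^{u_n}=4\omega_n^2/\cosh^2\theta_n,\qquad v_n=-2\omega_n\tanh\theta_n,\qquad\theta_n=\omega_n(t-t_n),
\]
with $E_n:=\frac12(v_n^2+e^{u_n})=2\omega_n^2$. Take the $t_n$ distinct, so that different sites have different poles in complex time. A loop $\gamma_n$ around one pole of site $n$ adds $-4\pi\ii$ to $u_n$ and changes nothing else.

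The value of $F_w$ is unchanged by all these loops. A periodic polynomial is constant, so $F_w\in\C[v,e^{\pm u}]$. For fixed $\omega$ it is then rational in the $e^{2\theta_n}$. These are algebraically independent functions of $t$ when the $\omega_n$ are rationally independent, and then $F_w$ does not depend on $\theta$. By continuity, $F_w=\Phi(E_1,\dots,E_N)$ with $\Phi$ analytic on the positive orthant.

Along the same trajectories, the second equation reads $dF_{w-2}=C\sum_j(\partial_j\Phi)(Lu)_j\,du_j$. Integrate it over the commutator of $\gamma_n$ and $\gamma_{n+1}$, along which $u$ returns to its initial value. The left side gives zero. If $\Delta_n$ denotes the increment along $\gamma_n$, then
\[
\oint u_l\,du_j=\Delta_nu_l\,\Delta_{n+1}u_j-\Delta_{n+1}u_l\,\Delta_nu_j.
\]
Only $\{l,j\}=\{n,n+1\}$ contributes, and we obtain $\partial_n\Phi=\partial_{n+1}\Phi$. By homogeneity, $F_w=c(\sum E_n)^{w/2}$. Since $\sum E_n$ is prime in the factorial ring $\C[v,e^{\pm u}]$, the exponent $w/2$ is a nonnegative integer. The top component of $-H$ is $\sum E_n$, so subtracting $c(-H)^{w/2}$ lowers the weight of the law. After finitely many steps nothing remains.
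\end{proof}

\subsubsection{Calogero-Moser System}

Let $\Lambda$ be the matrix with $\Lambda_{nn}=p_n$ and $\Lambda_{nl}=\ii/(q_n-q_l)$ for $n\ne l$. Moser~\cite{moser} showed that $\tr\Lambda^k$, $1\le k\le N$, are independent commuting laws. He also showed that, as $t\to\infty$, all mutual distances diverge and $p(t)$ tends to the vector $p^+$ of ordered eigenvalues of $\Lambda$, which are distinct.

\begin{proposition}
For every constant lag $\Delta t>0$, we have $\ker A=\cC$ and $r=d_0=N$.
\end{proposition}

\begin{proof}
Every $F\in\cF$ has the form $G\circ\Theta$ with $G$ entire. If $AF=0$, then $F\circ\varphi_{\Delta t}=F$ on $U$. The flow is complete and analytic, so this holds on $D$. Iterating gives $F(x)=G(p^+(x),0)$. Thus $F$ is an analytic function of the traces, so $F\in\cC$, $r\le N$ and $s=0$. The traces are polynomials in $\Theta$, so $r=N$.
\end{proof}

The limiting laws are thus those of the interacting system, and no collision has to be resolved in time.

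\subsubsection{Toda System}

For the Toda and FPUT lattices, $H=P^2/(2N)+h$. The reduced energy $h$ depends only on the relative variables $y=(q_{n+1}-q_n,\ p_{n+1}-p_n)_n$, and has a nondegenerate local minimum at $y=0$.

\begin{lemma}\label{lem:com}
Every entire conservation law of either lattice is independent of $Q$. For fixed $P$, it is a conservation law of the reduced system.
\end{lemma}

\begin{proof}
Write $F=\sum_jP^jF_j(y,Q)$, and let $\cL$ be the derivative along the reduced flow. Since $\dot Q=P$, we have $\cL F_0=0$ and $\cL F_{j+1}=-\partial_QF_j$. Suppose $\cL F_j=0$. At fixed $Q$, the function $\partial_QF_j$ is then constant along reduced orbits, so $F_{j+1}$ varies linearly in time with slope $-\partial_QF_j$. Real orbits near $y=0$ are bounded, so this slope vanishes on an open real set, and hence identically. Thus $\cL F_{j+1}=0$, and induction completes the proof.
\end{proof}

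H\'enon's $N$ independent integrals~\cite{henon} are polynomials in $p_n$ and $e^{q_n-q_{n-1}}$, so they lie in the Fock space and $r\ge N$. The reduced Toda lattice satisfies Kolmogorov's nondegeneracy condition almost everywhere~\cite{hk}. Nonresonant tori are therefore dense in some open set. There, by Lemma~\ref{lem:com}, every member of $\cC$ is a function of $P$ and the $N-1$ actions. Hence $s=0$ and $r=d_0=N$.

\subsubsection{FPUT System}

Both $H$ and $P$ lie in the Fock space, so Theorem~\ref{thm:main} already guarantees that the momentum is recovered. The harder task is to show that the method finds nothing else.

\begin{theorem}\label{thm:fput}
Let $N=3$ or $N\ge5$. Every entire conservation law $F$ of the FPUT lattice satisfies $dF\wedge dH\wedge dP=0$. In particular, $r=d_0=2$ in the Fock space.
\end{theorem}

Let $\cE=\{w:\sum w_n=0\}$, with the bilinear form $\langle a,b\rangle=a^TL^{-1}b$, which is positive definite on real vectors. For $\kappa\ne0$, the substitution $q_{n+1}-q_n=-2\kappa^{-2}w_n(t/\kappa)$ turns the reduced system into
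\begin{equation}\label{eq:scaled}
w''=-L(\kappa^2w+w^2),\qquad h_\kappa=\tfrac12\langle w',w'\rangle+\sum_n\big(\tfrac12\kappa^2w_n^2+\tfrac13w_n^3\big)=\tfrac14\kappa^6h.
\end{equation}
We first find an invariant line for $\kappa=0$. We then compute the monodromy along it, and finally show that the resulting obstruction persists for $\kappa\ne0$.

\begin{lemma}\label{lem:line}
For $N=3$ or $N\ge5$ there is a real nonzero $c\in\cE$ with $L(c^2)=c$, such that the self-adjoint operator $S\xi=2L(c\,\xi)$ has $N-2$ distinct negative eigenvalues on $c^\perp\subset\cE$.
\end{lemma}

\begin{proof}
\emph{Existence.} For $N=3$ take $c=(2,-1,-1)/3$. For $N\ge5$ we seek $c_0=b_0$ and $c_n=-b_n$ for $n\ne0$, with $b_n=b_{-n}>0$. It suffices to solve
\begin{equation}\label{eq:b}
b_0=\tfrac14\Big(1+\sqrt{1+16b_1^2}\Big),\qquad b_n+2b_n^2=b_{n-1}^2+b_{n+1}^2\quad(n\ne0).
\end{equation}
Solving each equation for its nonnegative left-hand unknown defines a continuous monotone map on symmetric vectors. It preserves the box
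\[
\tfrac12\le b_0\le\tfrac{\sqrt2+1}4,\qquad0\le b_{\pm1}\le\tfrac14,\qquad0\le b_n\le\tfrac{\sqrt2-1}4\ \text{ otherwise},
\]
because $b+2b^2$ equals $\frac38$ at $b=\frac14$ and $\frac18$ at $b=\frac{\sqrt2-1}4$. Brouwer's theorem gives a solution, and~\eqref{eq:b} shows successively that all $b_n>0$. Summing~\eqref{eq:b} gives $\sum_{l=n}^{N-n}b_l=2(b_{n-1}^2-b_n^2)$ for $1\le n\le N/2$. With $b_1\le\frac14$, this yields
\begin{equation}\label{eq:decay}
b_n<b_{n-1}^2\ \text{ and }\ b_n\le4^{-n}\quad(1\le n<N/2),\qquad b_{N/2}<2b_{N/2-1}^2\quad(N\text{ even}).
\end{equation}

\emph{Negativity.} We have $Sc=2c$ and $\langle S\xi,\eta\rangle=2\sum c_n\xi_n\eta_n$. On $\R^N$ the last form has signature $(1,N-1)$. It is positive at $c$, and $c^\perp$ is orthogonal to $c$ for this form too. Hence it is negative definite on $c^\perp$. This settles $N=3$.

\emph{Simplicity.} Let $N\ge5$. If $S\xi=-2\mu\xi$ with $\mu>0$, then $g=c\,\xi$ satisfies
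\begin{equation}\label{eq:rec}
g_{n+1}+g_{n-1}=(2-x_n)g_n,\qquad x_n=-\mu/c_n.
\end{equation}
Suppose the eigenvalue is multiple. Then all solutions of~\eqref{eq:rec} on $\Z$ are $N$-periodic. Let $e$ be the even solution with $e_0=1$, so that $1\le e_1=1+\mu/(2b_0)\le1+\mu$. Let $o$ be the odd solution with $o_1=1$. Their Wronskian is $e_no_{n+1}-e_{n+1}o_n=1$. Put $y_n=e_no_n$, and let $j$ be the largest index with $0\le j<N/2$ and $x_j\le4$. It exists since $x_0<0$.

We first propagate forward from $n=0$. For $g=e$ or $g=o$,
\begin{equation}\label{eq:volterra}
g_n=g_0+n(g_1-g_0)-\sum_{l=1}^{n-1}(n-l)x_lg_l.
\end{equation}
Put $\delta_n=\sum_{l=1}^{n-1}(n-l)x_l$, which is nondecreasing in $n$. By~\eqref{eq:decay}, $x_{l-1}\le x_l/4$ for $2\le l<N/2$, so $\delta_n\le\frac{16}9x_{n-1}$ when $1\le n-1<N/2$. If $j\ge2$, then $x_{j-1}=x_jb_j/b_{j-1}<4b_{j-1}$. Thus $\delta_j=x_1<1$ if $j=2$, and $\delta_j\le\frac49$ if $j\ge3$. Also $\delta_0=\delta_1=0$. Induction in~\eqref{eq:volterra} now gives $0\le g_n\le g_0+n(g_1-g_0)$ for $0\le n\le j$. Since $\mu\le4b_j\le4^{1-j}$ when $j\ge1$, we conclude that
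\begin{equation}\label{eq:forward}
0\le o_n\le n\quad(0\le n\le j),\qquad0\le y_j\le j(1+j\mu)\le2j.
\end{equation}
In the backward direction, \eqref{eq:rec} shows that
\begin{equation}\label{eq:backward}
x_n>4,\quad g_n\ne0,\quad|g_{n+1}|\le|g_n|\qquad\Longrightarrow\qquad g_{n-1}/g_n<-1.
\end{equation}

Let $N=2m+1$. Periodicity gives $e_{m+1}=e_m$ and $o_{m+1}=-o_m$, so the Wronskian yields $y_m=-\frac12$. Applying~\eqref{eq:backward} to both solutions for $n=m,\dots,j+1$ gives $y_j<0$, contradicting~\eqref{eq:forward}.

Let $N=2m$ with $m\ge3$. Now $o_m=0$, $e_mo_{m-1}=-1$ and $2e_{m-1}=(2-x_m)e_m$. With~\eqref{eq:decay},
\begin{equation}\label{eq:even}
y_{m-1}=\frac{x_m}2-1>\frac{x_{m-1}}{4b_{m-1}}-1.
\end{equation}
If $j\le m-2$, then $y_{m-1}>4^{m-1}-1$. In particular $x_m>4$, so $|e_m|\le|e_{m-1}|$. Applying~\eqref{eq:backward} for $n=m-1,\dots,j+1$ gives $y_j>4^{m-1}-1>2j$, again contradicting~\eqref{eq:forward}. If $j=m-1$, then $o_m=0$ and~\eqref{eq:volterra} give $m\le j\delta_m\le\frac{16}9jx_j$. On the other hand, \eqref{eq:forward} and~\eqref{eq:even} with $\mu=x_jb_j$ give $x_j\big(\frac1{4b_j}-j^2b_j\big)<m$. Therefore
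\[
4^{j-1}-\tfrac14\le\frac1{4b_j}-j^2b_j<\tfrac{16}9j,
\]
which is false for every $j\ge2$.
\end{proof}

Put $k=N-2$, and denote these eigenvalues by $-2\mu_1,\dots,-2\mu_k$. Let $\wp$ be the Weierstrass function of the lattice $\Z+\zeta\Z$ with $\zeta=e^{\ii\pi/3}$. It satisfies $\wp''=6\wp^2$ and $\wp(\zeta t)=\zeta^{-2}\wp(t)$. Thus $w=-6\wp(t)c$ solves~\eqref{eq:scaled} with $\kappa=0$. In an eigenbasis of $S$ on $c^\perp$, its normal variational equations are the Lam\'e equations
\begin{equation}\label{eq:lame}
\xi_j''=-12\mu_j\wp(t)\xi_j,\qquad1\le j\le k.
\end{equation}
Let $\Gamma\subset\SL^k$ be their joint monodromy group on the once-punctured torus.

\begin{lemma}\label{lem:dense}
The group $\Gamma$ is Zariski dense in $\SL^k$. It contains an element each of whose components has an eigenvalue of modulus greater than one.
\end{lemma}

\begin{proof}
Consider one equation with a complex parameter $\mu$, and put $\nu^2=\frac14-12\mu$. Let $\mathsf A,\mathsf B$ be the monodromies along standard generators with periods $1$ and $\zeta^2$. The exponents at the puncture are $\frac12\pm\nu$, so the commutator of $\mathsf A$ and $\mathsf B$ has trace $-2\cos2\pi\nu$.

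The rotation $t\mapsto\zeta t$ preserves the equation. Up to orientation and free homotopy, it cyclically permutes the simple closed curves with periods $1$, $\zeta=1+\zeta^2$ and $\zeta^2$. Hence $\tr\mathsf A=\tr\mathsf B=\tr\mathsf{AB}=:\theta$. Fricke's identity states that the commutator has trace $x^2+y^2+z^2-xyz-2$, where $x,y,z$ are these three traces. So $3\theta^2-\theta^3=2-2\cos2\pi\nu$, that is,
\[
\prod_{l=0}^2\Big(\theta-1-2\cos\frac{2\pi(\nu+l)}3\Big)=0.
\]
As $\theta$ is entire in $\nu$, one factor vanishes identically. As $\theta$ is even in $\nu$, it is the factor $l=0$:
\[
\theta=1+2\cos(2\pi\nu/3).
\]
For $\mu>0$, either $\nu\in[0,\frac12)$ or $\nu$ is imaginary. So $\theta>2$, $\theta$ increases strictly with $\mu$, and the commutator has trace different from $2$. In particular $(\mathsf A_1,\dots,\mathsf A_k)$ is the required element.

A proper algebraic subgroup of $\SL$ is triangularizable, finite, or conjugate to a group of diagonal and antidiagonal matrices~\cite{kovacic}. The commutator trace excludes the first case, and $\theta>2$ excludes the second. In the third case, a non-triangularizable group would have a generator of trace zero. Hence each projection of $\Gamma$ is Zariski dense. By Kolchin's theorem~\cite{kolchin}, a proper algebraic subgroup of $\SL^k$ that projects onto every factor has two projections that agree up to a fixed conjugation and a sign character. This is impossible, because the traces $\theta(\mu_j)$ are positive and distinct.
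\end{proof}

On $(\C^2)^k$ use the norm $\|z\|=\max_j|z_j|$, with closed balls $B_\rho$. For $t\in(\C^*)^k$ write $t\cdot z=(t_1z_1,\dots,t_kz_k)$. The next lemma replaces invariance under $\Gamma$ by finitely many inequalities, which is what makes the obstruction stable.

\begin{lemma}\label{lem:stable}
Let $\Gamma\subset\SL^k$ be a countable group with the two properties of Lemma~\ref{lem:dense}. There is a finite set $\Gamma_0\subset\Gamma$ with the following property. If $\delta>0$, if $F$ is holomorphic on an open ball about $0$ containing $B_{2\delta}$ and all $\gamma B_\delta$ with $\gamma\in\Gamma_0$, and if
\[
F(0)=0,\qquad\sup_{\gamma B_\delta}|F|\le\sup_{B_{2\delta}}|F|\quad(\gamma\in\Gamma_0),
\]
then $F\equiv0$.
\end{lemma}

\begin{proof}
We claim that there is a finite $\Gamma_0$ such that
\begin{equation}\label{eq:expand}
\max_{\gamma\in\Gamma_0}\ \sup_{\gamma B_1}|G|\ge(8k)^m\sup_{B_1}|G|
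\end{equation}
for every polynomial $G$ of degree $m\ge1$ that is homogeneous in each $z_j$.

Suppose not, and exhaust $\Gamma$ by increasing finite sets. For the $n$-th set choose a counterexample $G_n$ of degree $m_n$, with $\sup_{B_1}|G_n|=1$. The plurisubharmonic functions $u_n=m_n^{-1}\log|G_n|$ satisfy $u_n\le\log\|z\|$ and $\sup_{B_1}u_n=0$. A locally upper bounded sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$~\cite[Theorem 4.1.9]{hormander}. So we may assume that $u_n\to u$ with $u\not\equiv-\infty$ plurisubharmonic, and that $m_n^{-1}\deg_{z_j}G_n\to a_j\ge0$ with $\sum a_j=1$. In the limit,
\begin{equation}\label{eq:psh}
u(t\cdot z)=u(z)+\sum_ja_j\log|t_j|,\qquad u(\gamma z)\le\log(8k\|z\|)\quad(\gamma\in\Gamma).
\end{equation}
These relations hold almost everywhere, and hence everywhere by plurisubharmonicity. Let $v$ be the upper semicontinuous regularization of $\sup_{\gamma\in\Gamma}u\circ\gamma$. It is plurisubharmonic, $\Gamma$-invariant and not identically $-\infty$, and it also satisfies~\eqref{eq:psh}.

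Choose $g\in\Gamma$ and unit vectors $z_j^*$ with $g_jz_j^*=t_jz_j^*$ and $|t_j|>1$. Put $\chi=\sum a_j\log|t_j|>0$ and $b=\max_j|t_j|\,\|g_j^{-1}\|>1$. If $\|z-z^*\|\le b^{-n}$, then $g^{-n}(t^n\cdot z)\in B_2$, so
\[
v(z)=v\big(g^{-n}(t^n\cdot z)\big)-n\chi\le\log(16k)-n\chi.
\]
The Lelong number of $v$ at $z^*$, namely $\lim_{\rho\to0}(\sup_{z^*+B_\rho}v)/\log\rho$, is thus at least $\chi/\log b>0$. By Siu's theorem~\cite{siu}, the set $Z$ of points with Lelong number at least $\chi/\log b$ is analytic. It is proper, since $v=-\infty$ on it. It is invariant under dilations, hence algebraic. It is also $\Gamma$-invariant, hence invariant under the Zariski closure $\SL^k$. But the orbit of $z^*\in Z$ under that group is the dense set $(\C^2\setminus0)^k$. This contradiction proves~\eqref{eq:expand}.

Now let $R=\sup_{B_{2\delta}}|F|$. Expand $F=\sum_{\mathbf m\ne0}G_{\mathbf m}$, where $G_{\mathbf m}$ has degree $m_j$ in $z_j$. The value $G_{\mathbf m}(z)$ is a Fourier coefficient of $t\mapsto F(t\cdot z)$ on the torus $|t_j|=1$, whose action preserves each $\gamma B_\delta$. So $|G_{\mathbf m}|\le R$ on $\gamma B_\delta$ for $\gamma\in\Gamma_0$. By~\eqref{eq:expand} and homogeneity, $|G_{\mathbf m}|\le(4k)^{-|\mathbf m|}R$ on $B_{2\delta}$. Summing gives
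\[
R\le\Big[\big(1-\tfrac1{4k}\big)^{-k}-1\Big]R\le R/3.
\]
Hence $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fput}]
By Lemma~\ref{lem:com}, it suffices to show that $dF\wedge dh_\kappa=0$ for every entire conservation law $F$ of~\eqref{eq:scaled}, for a single $\kappa\ne0$.

Write $w=\phi c+\xi$ with $\xi\in c^\perp$, and put $z_j=(\xi_j,\xi_j')$ in the eigenbasis of $S$. Let $E_0$ be the energy of the solution $-6\wp c$, and fix a regular point $t_0$ with $\wp'(t_0)\ne0$. For $(\kappa,E)$ near $(0,E_0)$, consider the complex section
\[
\Sigma_{\kappa,E}=\{\phi=-6\wp(t_0),\ h_\kappa=E\}
\]
near the state of that solution at time $t_0$. Since $\phi'\ne0$ there, the section is transverse to the flow within the energy level. By the implicit function theorem, it is a holomorphic graph over a fixed ball in $z$.

For $\gamma\in\Gamma_0$, choose a path from $t_0$ to a lattice translate of $t_0$, avoiding the poles, along which~\eqref{eq:lame} has monodromy $\gamma^{-1}$. Follow~\eqref{eq:scaled} along this path and adjust the final time to land on the section. This defines a return map $\Psi_\gamma(z;\kappa,E)$ of $\Sigma_{\kappa,E}$, holomorphic near $(0;0,E_0)$. Because $z\equiv0$ on the reference solution, the time adjustment has no first-order effect on $z$, and
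\[
\Psi_\gamma(z;0,E_0)=\gamma^{-1}z+O(\|z\|^2).
\]
Fix $\delta$ so small that all the sets involved lie in the domains of these maps, and $\Psi_\gamma(\gamma B_\delta;0,E_0)\subset B_{3\delta/2}$ for $\gamma\in\Gamma_0$. By continuity,
\[
\Psi_\gamma(\gamma B_\delta;\kappa,E)\subset B_{2\delta}\qquad(\gamma\in\Gamma_0)
\]
for all $(\kappa,E)$ in a product neighborhood of $(0,E_0)$. Fix a real $\kappa\ne0$ in this neighborhood.

The restriction of $F$ to $\Sigma_{\kappa,E}$ is invariant under each $\Psi_\gamma$. After subtracting its value at $z=0$, it satisfies the hypotheses of Lemma~\ref{lem:stable}. So $F$ is constant on $\Sigma_{\kappa,E}$ for every $E$ near $E_0$. Short orbit segments through these sections fill an open set, on which $F$ is a function of $h_\kappa$. Thus $dF\wedge dh_\kappa=0$ there, and hence everywhere. Finally, $H$ and $P$ are independent and commute, so $r=2$ and $s=0$.
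\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:fput} include the case $N=6$, for which~\cite{chen} finds one law and leaves the recovery of the second open. With lags as in Lemma~\ref{lem:alias}(a), the limiting count is two for initial conditions in any ball, however small.

\section{Conclusions and Future Works}
\label{sec:conclusion}

Kernel deflation recovers, from noisy snapshot pairs, a complete set of the global conservation laws in a search space, together with the commuting count. We have proved this and determined the limiting count on each benchmark of~\cite{chen}, including the two on which neural deflation encountered difficulties.

The results have limits. Completeness is relative to the search space, and the noise is assumed Gaussian with known variance. When $s>0$, the algorithm returns $d_0$ and a complete set, but the commuting family of Proposition~\ref{prop:count} is only constructed locally. The FPUT upper bound is not proved for $N=4$, where the analogous invariant line has a double eigenvalue. For sine-Gordon, the Fock space also recovers $H$, but we exclude further laws only in the class of Proposition~\ref{prop:sg}.

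The main open question is quantitative. The convergence in Theorem~\ref{thm:main}(iii) comes without a rate, and Proposition~\ref{prop:impossible} rules out a rate for $\hat M$ that is uniform over systems. Small sampling regions and nearly integrable dynamics should be expected to need many samples, and the matrix~\eqref{eq:Ahat} has $\binom{m+2d}{m}$ rows. System-specific rates, and a numerical comparison with neural deflation at realistic sample sizes, are natural next steps.

\end{document}
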